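\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{Ques}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\newcommand{\kk}{{\bf k}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\gd}{{\rm gldim\,}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{subsection}

\begin{document}

\title{Homogeneous triples and relation lattices of $s$-Koszul algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Backelin, the shifts of the relation space of a Koszul algebra generate a distributive lattice in every degree. We show that this is false for $s$-Koszul algebras, for each $s>2$ and over each field. Distributivity holds in degrees at most $2s$ and in global dimension at most two, and it can fail in degree $2s+1$ and global dimension three. It is not determined by the $\Ext$-algebra. Moreover, any finite configuration of subspaces can be encoded in the lattice of an $s$-Koszul algebra. We also prove that an $s$-Koszul algebra with $m$ generators and nonzero $s$-th component has at most $2m^{s+2}/(s-1+2m^2)$ linearly independent relations. This implies a conjecture of Berger on monomial $s$-Koszul algebras and removes the monomial assumption from it.
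\end{abstract}

\section{Introduction}

Throughout the paper $\kk$ is an arbitrary field and $\Lambda=T_\kk V/(R)$, where $V$ is a finite dimensional space and $R$ is a subspace of $V^{\ot s}$. The degree $n$ part of the ideal $(R)$ is the sum of the spaces $V^{\ot i}\ot R\ot V^{\ot(n-s-i)}$. Let $\LL_n(\Lambda)$ be the lattice that these spaces generate under sums and intersections. The algebra $\Lambda$ is called {\it distributive} if all the lattices $\LL_n(\Lambda)$ are distributive.

Backelin \cite{Bac} proved that a quadratic algebra is Koszul if and only if it is distributive. Much of the theory of Koszul algebras rests on this theorem, for example the standard proof that Manin products preserve Koszulity (see \cite{BF,PP}). Berger \cite{B1} introduced $s$-Koszul algebras and characterized them by an {\it extra condition} together with the distributivity of certain special triples of subspaces. In particular, a distributive algebra satisfying the extra condition is $s$-Koszul.

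To our knowledge, it has remained open since then whether the other half of Backelin's theorem extends too, i.e. whether every $s$-Koszul algebra is distributive. The known results are positive. Monomial algebras are distributive, and so are algebras with one relation by a theorem of Gerasimov \cite{Ge}. Berger \cite{B1} treated the antisymmetrizer algebras. Kriegk and Van den Bergh \cite{KV} found a new proof of Backelin's theorem and established distributivity for some well-known $s$-Koszul algebras. Elsewhere distributivity appears as an additional hypothesis, as in the theorem of Berger and Marconnet on black products \cite[Proposition 2.8]{BM}.

Marcos and Volkov \cite{MV1} described an $s$-homogeneous algebra by a triple $(A,M,\vp)$ formed by a quadratic algebra, a bimodule and a map defined on the $s$-th tensor power of this bimodule. In \cite{MV2} they studied algebras with two relations by finding first the pair $(A,M)$ and then the maps $\vp$ compatible with it. They observed that a fixed pair can leave a great deal of freedom for $\vp$. In these cases they used the pair to write down the generalized Koszul complex and to reduce its exactness to a single condition. We use the pair $(A,M)$ to compare the $\Ext$-algebras of our examples. The distributivity question is not considered in their work.

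We show that the answer is negative for every $s>2$. Our smallest example has five relations and global dimension three, and its lattice $\LL_{2s+1}$ is not distributive. Neither the global dimension nor the degree can be lowered. In fact, the lattices of $s$-Koszul algebras satisfy no identities except those valid for arbitrary subspaces of a finite dimensional space (see Theorem \ref{univ}).

The lattices of small degree still impose a strong restriction on $R$. On the basis of computer experiments, Berger conjectured in \cite[Remark 4.5]{B2} that, for $s$ large enough, there is no monomial $s$-Koszul algebra with $m$ generators and $r$ relations such that $m^s/2<r<m^s$. We prove this for $s>2m^2$ and for arbitrary relations, and show that a threshold of order $m^2$ is necessary. The closest earlier results exclude $r=m^s-1$ and $r=m^s-2$ for $m\ge2$ (see \cite{MV1} and \cite[Theorem 3.5.1]{MV2}). Our bound is also a step towards the last problem stated in \cite{MV2}.

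All our results are gathered in Subsection \ref{main_res}. From now on we assume that $s>2$.

\section{Preliminary results}

This section fixes the notation, states the known facts that we need and explains the plan of our construction. We omit the sign $\ot$ between subspaces and elements of $T_\kk V$. For example, $V^n$ means $V^{\ot n}$.

\subsection{$s$-homogeneous triples}\label{triples}

The {\it $s$-homogeneous triple} $\FF(\Gamma)$ of an $s$-homogeneous algebra $\Gamma$ consists of the Veronese ring $\bigoplus_{i\ge0}\Gamma_{si}$, the bimodule $\bigoplus_{i\ge0}\Gamma_{si+1}$ over it, and the map from the $s$-th tensor power of this bimodule to the ring given by multiplication. The triple determines $\Gamma$ (see \cite{MV1}).

Let $\Lambda^!=T_\kk V^*/(R^\perp)$ and $(A,M,\vp)=\FF(\Lambda^!)$. We set
$$
W_t=\bigcap_{i=0}^{t-s}V^iRV^{t-s-i}\quad(t\ge s),\qquad W_t=V^t\quad(t<s).
$$
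Then $A_i=W_{si}^*$ and $M_i=W_{si+1}^*$, and the zero component of $\vp$ is dual to the inclusion $R\subset V^s$. By \cite[Corollary 5.4]{MV1}, the pair $(A,M)$ alone determines $\Lambda$ if the bimodule $A_{>0}$ has no nonzero direct summand contained in $A_1$.

We will be interested in the opposite situation $W_{2s}=0$. In this case $A=\kk\oplus R^*$ and $M=V^*\oplus W_{s+1}^*$, and the two actions of $A_1$ on $M_0$ are dual to the inclusions
\begin{equation}\label{incl}
W_{s+1}\subset R\ot V,\qquad W_{s+1}\subset V\ot R.
\end{equation}

\subsection{$s$-Koszulity}

When the degree $n$ is fixed, we consider in $V^n$ the subspaces
$$
R_i=V^iRV^{n-s-i}\quad(0\le i\le n-s),\qquad R_i=0\quad(i>n-s),\qquad I_k=\sum_{i\ge k}R_i.
$$
The {\it generalized Koszul complex} of $\Lambda$ has the terms $K_{2i}=A_i^*\ot\Lambda$ and $K_{2i+1}=M_i^*\ot\Lambda$. The degree $n$ part of $W_t\ot\Lambda$ is the quotient of $W_tV^{n-t}$ by its intersection with $I_t$, and the differentials are induced by inclusions of subspaces of $V^n$. The algebra $\Lambda$ is {\it $s$-Koszul} if this complex is exact in all terms $K_i$ with $i>0$ (see \cite{B1}). In this case the complex is a minimal resolution of $\kk$, and $\Ext^*_\Lambda(\kk,\kk)$ is the trivial extension of $A$ by $M$ (see \cite{GMMZ}).

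The complex is always exact in $K_1$. By the description above, it is exact in $K_2$ if and only if
\begin{equation}\label{K2}
R_0\cap I_1=(R_0\cap R_1)+(R_0\cap I_s)
\end{equation}
for all $n$, and the map $K_3\to K_2$ is injective if and only if
\begin{equation}\label{K3}
R_0\cap R_1\cap I_s\subset I_{s+1}
\end{equation}
for all $n$. Thus, an algebra with $W_{2s}=0$ is $s$-Koszul exactly when \eqref{K2} and \eqref{K3} hold.

Let $\Lambda$ be $s$-Koszul. Taking \eqref{K2} in a degree less than $2s$ and multiplying it by powers of $V$ on both sides, we get $R_a\cap(R_{a+1}+\dots+R_b)\subset R_{a+1}$ for $a<b<a+s$. Repeated application of this inclusion gives Berger's extra condition in the form
\begin{equation}\label{ec}
R_a\cap(R_c+\dots+R_b)\subset R_a\cap R_{a+1}\cap\dots\cap R_c\qquad(a<c\le b<a+s).
\end{equation}

We say that two words {\it overlap} if a nonempty proper suffix of one of them is a prefix of the other. The two words are allowed to coincide. We will use the following known facts.

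\begin{prop}\label{known}
\begin{enumerate}
\item One has $\gd\Lambda\le2$ if and only if $\Lambda$ is $s$-Koszul and $W_{s+1}=0$ {\rm(see \cite[Proposition 5.1]{B2} and its proof)}.
\item If $R$ has a basis whose leading words with respect to a lexicographic order are distinct and do not overlap, then $\gd\Lambda\le 2$ {\rm(see \cite{An})}.
\item Let $R$ be spanned by a set of words $C$. Then $\Lambda$ is $s$-Koszul if and only if every word of length less than $2s$ that begins and ends with elements of $C$ has all its subwords of length $s$ in $C$ {\rm(see \cite[Proposition 3.8]{B1})}.
\end{enumerate}
\end{prop}

\subsection{Distributive collections}\label{distr}

A finite collection of subspaces of a finite dimensional space $U$ is called {\it distributive} if it generates a distributive lattice. This happens if and only if $U$ has a direct decomposition such that each member of the collection is a sum of some of the summands \cite[Chapter 1, Proposition 7.1]{PP}. Hence, direct sums of distributive collections are distributive. Also, if $\{X_i\}$ and $\{X'_j\}$ are distributive collections in $U$ and $U'$, then the spaces $X_i\ot U'$ and $U\ot X'_j$ form a distributive collection. We will need one more criterion, which goes back to J\'onsson (see \cite[Chapter 1, Theorem 6.3]{PP}).

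\begin{prop}\label{jon}
Suppose that all proper subcollections of $X_1,\dots,X_t$ are distributive. Then this collection is distributive if and only if, for each $1<k<t$, the spaces $X=X_1\cap\dots\cap X_{k-1}$, $Y=X_k$ and $Z=X_{k+1}+\dots+X_t$ satisfy $X\cap(Y+Z)=(X\cap Y)+(X\cap Z)$.
\end{prop}

\subsection{General ideas}

Our construction can be described in terms of the pair $(A,M)$ and the map $\vp$ of \cite{MV2}. If $M$ is concentrated in degree zero, then \eqref{K2} controls all the interactions between relations, and distributivity follows. So we need $M_1\ne0$.

We choose the relations in such a way that $R_1$ is the whole space on some component of $V^n$. On this component \eqref{K2} holds for trivial reasons, and so it says nothing about the position of $R_0$ relative to $R_2,R_3,\dots$. For $s=2$ the spaces $R_0$ and $R_2$ involve disjoint tensor factors, and nothing is gained. For $s>2$ they have a common factor.

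Then we add relations whose dual elements annihilate $M$. The pair $(A,M)$ records only the number of such relations, and their form is a part of $\vp$. It is in this part of $\vp$ that we encode a configuration of subspaces.

\section{Cases where distributivity holds}

In this section we find lower bounds for the global dimension of a counterexample and for the degree in which it can fail to be distributive.

\subsection{Triples with $M$ concentrated in degree zero}

The next statement is essentially a consequence of Anick's description of strongly free sets \cite{An}. We include a proof since we will use it below.

\begin{prop}\label{gd2}
If $\gd\Lambda\le2$, then $\Lambda$ is distributive.
\end{prop}
\begin{proof}
Let $N_j\subset V^j$ be a complement to the degree $j$ part of $(R)$. Since $W_{s+1}=0$, it follows from \eqref{K2} that $R_k\cap I_{k+1}=R_k\cap I_{k+s}$. Hence, $I_k/I_{k+1}\cong V^k\ot R\ot\Lambda_{n-k-s}$, and so
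$$V^n=N_n\oplus\bigoplus_{k=0}^{n-s}V^kRN_{n-k-s}.$$
By induction on $n$, the space $V^n$ is the direct sum of all the products $N_{j_0}RN_{j_1}\cdots RN_{j_t}$ $(t\ge0)$ of total degree $n$. Applying the same decomposition to the two outer factors of $R_k=V^kRV^{n-k-s}$, we see that $R_k$ is a sum of some of these products.
\end{proof}

\subsection{Lattices of small degree}

\begin{prop}\label{low}
If $\Lambda$ is $s$-Koszul and $n\le 2s$, then $\LL_n(\Lambda)$ is distributive.
\end{prop}
\begin{proof}
We prove by induction on $t$ that $R_{i_1},\dots,R_{i_t}$ is a distributive collection for all $0\le i_1<\dots<i_t\le n-s$. Let $k$, $X$, $Y$ and $Z$ be as in Proposition \ref{jon}. If $i_t-i_{k-1}<s$, then $X\cap(Y+Z)\subset Y$ by \eqref{ec}, and the required equality holds.

Otherwise $i_{k-1}=0$ and $i_t=s$, so that $n=2s$, $k=2$ and $X=R_0$. Let $x\in X\cap(Y+Z)$. By \eqref{K2}, we have $x=x'+x''$ with $x'\in R_0\cap R_1$ and $x''\in R_0\cap R_s\subset X\cap Z$. Then $x'\in R_1\cap(Y+Z)$. This space lies in $Y=R_{i_2}$, trivially if $i_2=1$ and by \eqref{ec} if $i_2>1$. Thus, $x\in(X\cap Y)+(X\cap Z)$.
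\end{proof}

\section{Nondistributive $s$-Koszul algebras}

Here we carry out the plan described above. We first give a class of $s$-Koszul algebras in which some of the relations are arbitrary, and then choose the relations in two different ways.

\subsection{Layered algebras}

\begin{Def}
The algebra $\Lambda$ is {\it layered of length $d$} if it is given together with decompositions
$$V=V_0\oplus\dots\oplus V_{d-1},\qquad R=P_0\oplus\dots\oplus P_{d-s},\qquad P_i\subset V_iV_{i+1}\cdots V_{i+s-1}.$$
We say that $P_i$ {\it occupies the positions} $i,\dots,i+s-1$. A {\it segment} is a space $V_iV_{i+1}\cdots V_l$ considered together with its intersections with the spaces $R_k\subset V^{l-i+1}$.
\end{Def}

The space $V^n$ is the direct sum of the components $V_{a_0}\cdots V_{a_{n-1}}$, and each $R_k$ is the direct sum of its intersections with them. When a component is fixed, we denote these intersections by $R_k$ too. Such an intersection is zero unless $a_k,\dots,a_{k+s-1}$ are consecutive increasing integers. Cutting $a_0,\dots,a_{n-1}$ into maximal runs of consecutive increasing integers, we present the component as a tensor product of segments, and every nonzero $R_k$ comes from one of them. By Subsection \ref{distr}, we obtain the following lemma.

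\begin{lemma}\label{seg}
If all the segments of degree at most $n$ of a layered algebra $\Lambda$ are distributive, then $\LL_n(\Lambda)$ is distributive.
\end{lemma}

In the next lemma nothing is required of $P_0$.

\begin{lemma}\label{screen}
Let $\Lambda$ be a layered algebra of length $d>2s$ such that
$$P_1=V_1\cdots V_s,\qquad P_2\ne0,\qquad P_3=\dots=P_s=0.$$
Suppose that the algebra $\Gamma=T_\kk V/\big(\bigoplus_{i\ge2}P_i\big)$ has global dimension at most two. Then
\begin{enumerate}
\item $W_{s+1}=P_0V_s\oplus V_1P_2$ and $W_{2s}=0$;
\item up to isomorphism, the pair $(A,M)$ depends only on the spaces $V_i$, $P_0$, $P_2$ and the number $\dim_\kk R$;
\item $\Lambda$ is $s$-Koszul of global dimension three.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The space $W_{s+1}$ is the direct sum of the spaces $P_iV_{i+s}\cap V_iP_{i+1}$. For $i\ge2$ they vanish by item 1 of Proposition \ref{known} applied to $\Gamma$. For $i=0$ and $i=1$ they equal $P_0V_s$ and $V_1P_2$, because $P_1=V_1\cdots V_s$. If $W_{s+3}$ has a nonzero component whose first factor is $V_i$, then $R_0\cap R_1$ and $R_2\cap R_3$ are both nonzero on this component. This gives $i\le1$ and $i+2\le1$, which is impossible. So $W_{s+3}=0$, and $W_{2s}=0$ because $2s\ge s+3$.

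2. By item 1, the inclusions \eqref{incl} involve only the summands $P_0$, $P_1$ and $P_2$ of $R$. Now the assertion follows from the description of $(A,M)$ in Subsection \ref{triples}.

3. We have to check \eqref{K2} and \eqref{K3} on each component of $V^n$. Write the component as $U\ot U'$, where $U$ is its first segment, of degree $e$. For $k\le e$ we have $I_k=\bar I_k\ot U'+U\ot I'$, where $\bar I_k$ is the space $I_k$ computed in $U$ and $I'=U'\cap(R)$. Hence,
$$(X\ot U')\cap I_k=(X\cap\bar I_k)\ot U'+X\ot I'$$
for any subspace $X\subset U$. We may assume that $R_0\ne0$ in \eqref{K2}, so that $e\ge s$, and that $R_0\cap R_1\ne0$ in \eqref{K3}, so that $e\ge s+1$. Then the last formula reduces both conditions to the case of a segment $U=V_i\cdots V_l$. Both are trivial for segments of degree at most $s$. For the remaining segments there are three cases.

If $i\ge2$, then the segment is the same as for $\Gamma$. So \eqref{K2} holds and $R_0\cap R_1=0$.

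If $i=1$, then $R_0=U$ and $R_2=\dots=R_{s-1}=0$. Thus $I_1=R_1+I_s$, which is \eqref{K2}. By the previous case applied to $V_2\cdots V_l$, we have $R_1\cap I_2\subset I_{s+1}$, and this implies \eqref{K3}.

If $i=0$, then $R_1=U$, and both sides of \eqref{K2} equal $R_0$. Moreover, $R_s=0$, so that $I_s=I_{s+1}$ and \eqref{K3} holds.

Thus, $\Lambda$ is $s$-Koszul. Its global dimension is three since $K_3\ne0$ and $K_4=0$.
\end{proof}

In both of our constructions each space $V_i$ has a distinguished basis element $z_i$, and $V_i=\kk z_i$ unless $i$ is one of the numbers
$$c_j=2+j(s-1)\qquad(j\ge0).$$
Note that $c_0=2$ and $c_1=s+1$, and that $P_{c_j}$ occupies the positions from $c_j$ to $c_{j+1}$. We omit the indices of letters when they are determined by the positions. Words coming from $P_i$ and $P_{i'}$ can overlap only if $i\ne i'$, these spaces have common positions, and the two words agree at all common positions.

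\subsection{Two algebras with the same pair $(A,M)$}

Fix $q\ge1$ and put $d=c_q+s$. Let $V_{c_j}$ have the basis $z,y$ for $0\le j<q$, and let $V_{c_q}$ have the basis $z,y,w$. All the other spaces $V_i$ $(0\le i<d)$ are one dimensional. For $u\in\{y,w\}$, let $\Lambda(q,u)$ be the layered algebra of length $d$ whose nonzero spaces $P_i$ are
\begin{gather*}
P_0=\kk\,z^2yz^{s-3},\qquad P_1=V_1\cdots V_s,\\
P_{c_j}=\kk\,(yz^{s-1}-z^{s-1}y)\quad(0\le j<q),\qquad P_{c_q}=\kk\,uz^{s-1}.
\end{gather*}
This algebra has $q+4$ relations.

\begin{theorem}\label{twins}
The algebras $\Lambda(q,y)$ and $\Lambda(q,w)$ are $s$-Koszul of global dimension three and have isomorphic $\Ext$-algebras. The algebra $\Lambda(q,w)$ is distributive. The lattice $\LL_n\big(\Lambda(q,y)\big)$ is distributive for $n<d$ and is not distributive for $n=d=q(s-1)+s+2$.
\end{theorem}
\begin{proof}
Order the letters so that $y>z$ at each position. For $j<q$, the leading word of $P_{c_j}$ has $z$ at the position $c_{j+1}$, where the leading word of $P_{c_{j+1}}$ has $y$ or $w$. So the leading words of $P_{c_0},\dots,P_{c_q}$ do not overlap. By item 2 of Proposition \ref{known}, we can apply Lemma \ref{screen}, which gives the first assertion.

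Now order the letters so that $z>y$. For $j<q$, the leading word of $P_{c_j}$ becomes $z^{s-1}y$. It has $z$ at the position $c_j$ and $y$ at the position $c_{j+1}$. These words do not overlap each other, and they do not overlap the word of $P_0$, which has $y$ at the position $c_0$. If $u=w$, then they do not overlap the word of $P_{c_q}$ either. By Propositions \ref{known} and \ref{gd2}, the algebra obtained from $\Lambda(q,w)$ by omitting the relations $P_1$ is distributive. If $P_1$ contributes to a segment, then it contributes the whole space, which does not affect distributivity. Hence, all the segments of $\Lambda(q,w)$ are distributive, and so is this algebra by Lemma \ref{seg}.

Consider a segment $V_i\cdots V_l$ of $\Lambda(q,y)$ of degree less than $d$. If $l<d-1$, then it does not involve $P_{c_q}$ and coincides with a segment of $\Lambda(q,w)$. If $i>0$, then it does not involve $P_0$. Apart from the whole space, its subspaces are then those of a segment of the algebra $\Gamma$ from Lemma \ref{screen}, which is distributive by Proposition \ref{gd2}. By Lemma \ref{seg}, the lattice $\LL_n\big(\Lambda(q,y)\big)$ is distributive for $n<d$.

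Finally, let $e_j\in V_0\cdots V_{d-1}$ $(0\le j\le q)$ be the word with $y$ at the position $c_j$ and $z$ at all other positions, and let $U$ be the span of these words. The spaces $R_k$ are graded by the number of letters $y$ and by the number of letters $w$. So intersection with $U$ preserves sums and intersections of elements of $\LL_d\big(\Lambda(q,y)\big)$. We have
$$
R_0\cap U=\kk e_0,\qquad R_{c_j}\cap U=\kk(e_j-e_{j+1})\quad(0\le j<q),\qquad R_{c_q}\cap U=\kk e_q.
$$
The first of these lines lies in the sum of the others and has zero intersection with each of them. Hence, the lattice is not distributive.
\end{proof}

\begin{ex}
Take $s=3$ and $q=1$, rename the letters and discard the unused generator $w$. We get the $3$-Koszul algebra
$$
\kk\langle a,b,c,d,e,x_1,x_2,y_1,y_2\rangle/(aby_1,\ bx_1c,\ by_1c,\ y_1cx_2-x_1cy_2,\ y_2de).
$$
In degree $7$ the word
$$(aby_1)cx_2de=ab(y_1cx_2-x_1cy_2)de+abx_1c(y_2de)$$
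belongs to $R_0\cap(R_2+R_4)$ and does not belong to $(R_0\cap R_2)+(R_0\cap R_4)$.
\end{ex}

\subsection{Arbitrary configurations of subspaces}

Now we let $\vp$ vary in a much larger family.

\begin{theorem}\label{univ}
Let $E_1,\dots,E_p$ be subspaces of a nonzero finite dimensional space $E=E_1+\dots+E_p$, and put $d=(2p+1)(s-1)+2$. There is an $s$-Koszul algebra $\Lambda$ of global dimension three such that the lattice generated by $E_1,\dots,E_p$ is a homomorphic image of a sublattice of $\LL_d(\Lambda)$. The $\Ext$-algebra of $\Lambda$ depends only on $s$ and on the dimensions of $E,E_1,\dots,E_p$.
\end{theorem}
\begin{proof}
Let $Y=E_1\oplus\dots\oplus E_p$ be the external direct sum, $\sigma:Y\to E$ the summation map and $H$ its kernel. For $0\le j\le 2p$, let $Y_j\subset Y$ be the sum of the summands $E_l$ with $2l\ge j$. Thus, $Y=Y_0\supset Y_1\supset\dots\supset Y_{2p}$. Let $V_{c_j}$ be the direct sum of $\kk z$ and a copy of $Y_j$ for $0\le j\le2p$, and let the other spaces $V_i$ $(0\le i<d)$ be one dimensional. We define a layered algebra $\Lambda$ of length $d=c_{2p+1}$ by
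\begin{align*}
P_0&=z^2Hz^{s-3},\qquad P_1=V_1\cdots V_s,\\
P_{c_j}&=\{yz^{s-1}-z^{s-1}y\mid y\in Y_{j+1}\}&&(0\le j<2p),\\
P_{c_{2l}-1}&=zE_lz^{s-2}&&(1\le l\le p),
\end{align*}
all the other $P_i$ being zero. The listed indices are distinct because $s>2$, and none of them belongs to $\{3,\dots,s\}$.

Choose bases of the summands $E_l$ of $Y$, and let their elements be greater than $z$ at each position. We claim that the leading words of the resulting bases of the spaces $P_i$ with $i\ge2$ do not overlap. The leading words of $P_{c_j}$ have a basis element of $Y_{j+1}$ at the position $c_j$ and $z$ at the position $c_{j+1}$, and so there are no overlaps among them. The positions occupied by $P_{c_{2l}-1}$ lie strictly between $c_{2l-1}$ and $c_{2l+1}$. So this space has common positions only with $P_{c_{2l-1}}$ and, for $l<p$, with $P_{c_{2l}}$. At the position $c_{2l}$, the leading words of these three spaces have respectively an element of $E_l$, the letter $z$, and an element of $E_{l+1}\oplus\dots\oplus E_p$. This proves the claim.

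By Proposition \ref{known} and Lemma \ref{screen}, the algebra $\Lambda$ is $s$-Koszul of global dimension three. Since $Y_0=Y_1=Y$, the spaces $P_0$ and $P_2$ are determined by the inclusion $H\subset Y$. Up to isomorphism, this inclusion depends only on the given dimensions, as do the numbers $\dim_\kk V_i$ and $\dim_\kk R$. So the assertion about the $\Ext$-algebra follows from item 2 of the same lemma.

For $y\in Y_j$, let $e_j(y)\in V_0\cdots V_{d-1}$ be the tensor with $y$ at the position $c_j$ and $z$ elsewhere. Put $U=\bigoplus_je_j(Y_j)$. The spaces $R_k$ are graded by the number of letters different from $z$, and so $X\mapsto X\cap U$ is a lattice homomorphism on $\LL_d(\Lambda)$. We have
\begin{gather*}
R_0\cap U=e_0(H),\qquad R_{c_{2l}-1}\cap U=e_{2l}(E_l),\\
R_{c_j}\cap U=\{e_j(y)-e_{j+1}(y)\mid y\in Y_{j+1}\}.
\end{gather*}
Define a surjection $\pi:U\to E$ by $\pi\big(e_j(y)\big)=\sigma(y)$, and put $Q=R_0+\sum_{j<2p}R_{c_j}$. The map $\pi$ vanishes on $Q\cap U$. Modulo $Q\cap U$, each element of $U$ is congruent to some $e_0(y)$, and $\pi\big(e_0(y)\big)=0$ means that $y\in H$. Hence, the kernel of $\pi$ is $Q\cap U$, and
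$$(Q+R_{c_{2l}-1})\cap U=\pi^{-1}(E_l)\qquad(1\le l\le p).$$
The map $\pi^{-1}$ is an embedding of the lattice of subspaces of $E$ into the lattice of subspaces of $U$. Thus, the elements $Q+R_{c_{2l}-1}$ generate the required sublattice of $\LL_d(\Lambda)$.
\end{proof}

\section{The number of relations}

In this section $\Lambda$ is an $s$-Koszul algebra with $0\ne R\ne V^s$. We put $m=\dim_\kk V$ and $r=\dim_\kk R$. Only the equalities \eqref{K2} of degree less than $2s$ will be used.

\subsection{Relations of the Veronese bimodule}

We now pass to the triple $(B,L,\psi)=\FF(\Lambda)$. Here $L_0=V$, $B_1=\Lambda_s$, and $R$ is the kernel of the zero component of $\psi$. The multiplication $L_0\ot B_1\to L_1$ has the kernel $(RV+VR)/VR\cong RV/W_{s+1}$. So
$$\rho=mr-\dim_\kk W_{s+1}$$
is the number of linear relations of $L$ as a right $B$-module. We estimate $\rho$ from both sides. The upper bound is a form of the Hilbert series identity for the extra condition used in \cite{MV1,MV2}.

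\begin{lemma}\label{upper}
$(s-1)\rho\le m(m^s-r)$.
\end{lemma}
\begin{proof}
Put $l_k=\dim_\kk\Lambda_{s+k}$. In degree $s+k$ with $1\le k<s$, we have $I_0/I_1\cong R_0/(R_0\cap R_1)$ by \eqref{K2}. This space has dimension $m^{k-1}\rho$, and so $l_k=ml_{k-1}-m^{k-1}\rho$. By induction, $l_k=m^{k-1}(ml_0-k\rho)$. It remains to note that $l_0=m^s-r$ and $l_{s-1}\ge0$.
\end{proof}

For the lower bound we consider the two kernels of the pairings between $V$ and $V^{s-1}$ given by $\psi$:
$$R^+=\{u\in V^{s-1}\mid Vu\subset R\},\qquad R^-=\{u\in V^{s-1}\mid uV\subset R\}.$$

\begin{lemma}\label{pm}
$r\le m\rho+m\dim_\kk R^-$ and $r\le m\rho+m\dim_\kk R^+$.
\end{lemma}
\begin{proof}
The space $R'=\{f\in R\mid fV\subset VR\}$ is the kernel of the natural map $R\to\Hom_\kk(V,RV/W_{s+1})$, and hence $\dim_\kk R'\ge r-m\rho$. Write $f\in R'$ as $\sum_ix_iu_i$, where $x_1,\dots,x_m$ is a basis of $V$. The inclusion $fV\subset VR$ means that $u_iV\subset R$ for all $i$. So $R'\subset VR^-$, and the first inequality follows. The second one is proved symmetrically.
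\end{proof}

In the next proof we move a relation along a tensor product, in the spirit of \cite[Lemma 3.1.1]{MV2}.

\begin{lemma}\label{move}
If $R^+\ne0$, then $\dim_\kk R^-\le\rho$.
\end{lemma}
\begin{proof}
For any $u\in R^+$ we have $Ru\subset RV^{s-1}\cap V^{s-1}R$. By \eqref{ec}, this gives
\begin{equation}\label{Ru}
RR^+\subset W_{2s-1}.
\end{equation}
Let $S\subset V^2$ be spanned by the tensors obtained from elements of $R$ by applying linear forms to the first $s-2$ factors. Then $R\subset V^{s-2}S$. Let us show that $S\ne V^2$.

Take a nonzero $u\in R^+$. Applying a suitable linear form to its last factor, we get a nonzero $u'\in V^{s-2}$. By \eqref{Ru}, $Ru\subset V^{s-2}RV$. Hence, $Ru'\subset V^{s-2}R$ and $Su'\subset R$. If $S=V^2$, then $Vu'\subset R^+$, and \eqref{Ru} gives $RVu'\subset VRV^{s-2}$, i.e. $RV\subset VR$. Iterating this inclusion, we get $R\ot V^s\subset V^s\ot R$, which is impossible for $0\ne R\ne V^s$. So $S\ne V^2$.

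Now $R^-V^2\subset RV$ and $W_{s+1}\subset VR\subset V^{s-1}S$. Hence, the kernel of the map $R^-V^2\to RV/W_{s+1}$ lies in $R^-S$, and
$$\rho\ge\dim_\kk R^-\cdot\dim_\kk(V^2/S)\ge\dim_\kk R^-.\qedhere$$
\end{proof}

\subsection{Berger's conjecture}

\begin{theorem}\label{bound}
If an $s$-Koszul algebra has $m$ generators and a relation space of dimension $r<m^s$, then
$$r\le\frac{2m^2}{s-1+2m^2}\,m^s.$$
In particular, $r\le m^s/2$ if $s>2m^2$.
\end{theorem}
\begin{proof}
We may assume that $r>0$. If $R^+=0$, then $r\le m\rho$ by Lemma \ref{pm}. Otherwise $r\le2m\rho$ by Lemmas \ref{pm} and \ref{move}. In both cases Lemma \ref{upper} gives $(s-1)r\le2m^2(m^s-r)$, which is the required inequality.
\end{proof}

\begin{ex}\label{sharp}
Let $m\ge2$, and let $R$ be spanned by the words of length $s$ without the subword $x_1x_2$. If a word of length less than $2s$ begins and ends with such words, then any two of its adjacent letters belong to one of them. So $\Lambda$ is $s$-Koszul by item 3 of Proposition \ref{known}. We have $m^s-(s-1)m^{s-2}\le r<m^s$, and hence $r>m^s/2$ whenever $s-1<m^2/2$. Thus, the threshold in Berger's conjecture has to depend on $m$, and its order is exactly $m^2$.
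\end{ex}

\section{Main result, consequences and open problems}

We finish with a summary and with several questions that our examples suggest.

\subsection{The main result}\label{main_res}

Propositions \ref{gd2} and \ref{low}, Theorems \ref{twins}, \ref{univ} and \ref{bound}, and Example \ref{sharp} give the following statement.

\begin{theorem}\label{main}
Let $\kk$ be a field and $s>2$.
\begin{enumerate}
\item If $\Lambda$ is $s$-Koszul, then $\LL_n(\Lambda)$ is distributive whenever $n\le2s$ or $\gd\Lambda\le2$.
\item For each $q\ge1$ there is an $s$-Koszul algebra of global dimension three with $q+4$ relations whose first nondistributive lattice has degree $q(s-1)+s+2$. For $q=1$ this degree is $2s+1$. Each of these algebras has the same $\Ext$-algebra as some distributive $s$-Koszul algebra.
\item Every finitely generated lattice of subspaces of a finite dimensional $\kk$-space is a homomorphic image of a sublattice of $\LL_n(\Lambda)$ for some $n$ and some $s$-Koszul algebra $\Lambda$ of global dimension three.
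\item If $\Lambda$ is $s$-Koszul, $m=\dim_\kk V$ and $\Lambda_s\ne0$, then $\dim_\kk R\le2m^{s+2}/(s-1+2m^2)$. An $s$-Koszul algebra with $m^s/2<\dim_\kk R<m^s$ exists if $s<m^2/2+1$ and does not exist if $s>2m^2$.
\end{enumerate}
\end{theorem}

\subsection{Some consequences and problems}

Item 2 shows that the distributivity of $s$-Koszul algebras cannot be tested in a range of degrees depending only on $s$. One could hope to save Backelin's theorem by replacing the distributive law with a weaker identity. Since identities pass to sublattices and homomorphic images, item 3 excludes this too.

\begin{coro}
Let $s>2$. A lattice identity holds in all the lattices $\LL_n(\Lambda)$ of all $s$-Koszul $\kk$-algebras if and only if it holds in the lattice of subspaces of every finite dimensional $\kk$-space.
\end{coro}

The black product of $T_\kk V/(R)$ and $T_\kk V'/(R')$ is the algebra with generators $V\ot V'$ and relations $R\ot R'$. Our examples show that the distributivity hypothesis in \cite[Proposition 2.8]{BM} is not automatically satisfied. We do not know whether it can be dropped.

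\begin{Ques}
Is the black product of two $s$-Koszul algebras always $s$-Koszul?
\end{Ques}

Algebras with one relation are distributive by \cite{Ge}, and our smallest example has five relations. The classification in \cite{MV2} gives a starting point for the first of the intermediate cases.

\begin{Ques}
What is the least number of relations of a nondistributive $s$-Koszul algebra? Can it be two?
\end{Ques}

Finally, Theorem \ref{bound} and Example \ref{sharp} determine the threshold in Berger's conjecture only up to a factor of four.

\begin{Ques}
Given $m$ and $s$, what is the largest dimension of a proper subspace $R\subset V^s$ that defines an $s$-Koszul algebra?
\end{Ques}

\end{document}
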